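\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\ufl}{\textsf{UFL}}
\newcommand{\vc}{\textsf{VC}}

\title{Elementary Truthful Mechanisms for Multidimensional Covering Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give elementary proofs of the main results of Minooei and Swamy on buying a cover from
agents who each own several objects with private costs.

For metric uncapacitated facility location (\ufl), they showed that every
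Lagrangian-multiplier-preserving $\rho$-approximation algorithm yields a
truthful-in-expectation $\rho$-approximation mechanism. We prove this without convex
decomposition or separation oracles. One explicit mechanism, based on Chudak--Shmoys
rounding, has ratio $1+2/e$, and a counting argument shows that $\rho$ is never smaller.

For vertex cover (\vc) on $n$ nodes with at most $r$ nodes per agent, they obtained ratio
$O(r^2\log n)$ in general and $O(r\log n)$ on proper minor-closed families. We replace both
constructions by one deterministic mechanism that has ratio $2r$ on every graph.
\end{abstract}

\section{Introduction}
A buyer who procures objects from self-interested sellers must choose both what to buy and
what to pay, so that no seller profits from misstating his costs. When the objects must
form a cover and the goal is minimum total cost, the VCG mechanism does this, but it
requires an exact solution of a problem that is usually NP-hard. Polynomial-time
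substitutes are hardest to find in the \emph{multidimensional} case, where a seller owns
several objects and can coordinate his bids on them.

Minooei and Swamy~\cite{MS} obtained the first such mechanisms for \ufl\ and \vc. Their
theorem for \ufl\ \cite[Theorem~3.1]{MS} reads as follows: \emph{given a polytime
Lagrangian-multiplier-preserving (LMP) $\rho$-approximation algorithm, one can construct a
polytime, truthful-in-expectation, individually rational $\rho$-approximation mechanism.}
Their theorems for \vc\ \cite[Theorems~4.8 and~4.10]{MS} give the two ratios quoted in the
abstract. We derive all of these from stronger statements with short, self-contained proofs.

\paragraph{Our results and techniques.}
For \ufl\ (Section~\ref{sec:fl}), the proof in~\cite{MS} writes an optimal LP solution as a
convex combination of integral ones. It does so by running the ellipsoid method on the dual
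of an exponentially large LP, with the LMP algorithm as separation oracle. The factor~$2$
then comes from the LMP algorithm of Jain et al.~\cite{JMMSV}.

Our starting point is that this decomposition achieves more than is needed. It bounds the
expected connection cost by a multiple of the fractional \emph{connection} cost. But
connection costs do not enter any agent's utility, so we may charge them to the
\emph{whole} LP value, as long as every facility opens with exactly its fractional
probability. The rounding of Chudak and Shmoys~\cite{CS} does this and loses a factor
$1+2/e<1.74$. Since no LMP algorithm has $\rho<1+2/e$, one mechanism serves for all $\rho$
(Theorem~\ref{thm:fl}).

For \vc\ (Section~\ref{sec:vc}), the proofs in~\cite{MS} cover the graph by randomly
sampled subgraphs, and use a further layered decomposition for sparse graphs. We instead
set the price of a node by running the local-ratio algorithm with the owner's other nodes
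deleted. To make the two ends of an edge agree, we delete the other nodes of both owners.
The analysis is a single lemma: all nodes that the algorithm can be made to select by
deleting at most $k$ others have total cost at most $(k+2)\OPT$. This gives ratio $2r$,
even when a node has several owners (Theorem~\ref{thm:vc}). The same lemma improves the
$O(\log n)$ bound of \cite[Corollary~4.11]{MS} to a constant
(Corollary~\ref{cor:far}). We do not treat the frugality bounds of~\cite{MS}.

\paragraph{Related work.}
Combining fractional VCG payments with a randomized rounding is the approach of Lavi and
Swamy~\cite{LS}, and~\cite{MS} follows it too. For packing problems, the ellipsoid method
was removed from this approach in~\cite{KFB,EMR}, at the price of a factor $1+\epsilon$.

Lemma~\ref{lem:round} is due to Chudak and Shmoys~\cite{CS}. Our presentation avoids their
facility splitting and their use of duality. Lemma~\ref{lem:gap} uses the instances of Guha
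and Khuller~\cite{GK}, and is an unconditional, LP-relative form of a bound of Jain,
Mahdian and Saberi~\cite{JMS}. Our contribution for \ufl\ is the observation that these two
facts imply the theorem of~\cite{MS}. Recent work~\cite{OAI,HMM}, building on the iterative
rounding of Byrka et al.~\cite{BGH}, preserves opening probabilities while losing only
about $1+2/e$ on the connection cost alone. That also leads to mechanisms with essentially
our ratio, but its analysis is far longer, and we do not use it.

The local-ratio algorithm is due to Bar-Yehuda and Even~\cite{BE}. Elkind, Goldberg and
Goldberg~\cite{EGG} made it a truthful mechanism for $r=1$, and it is shown in~\cite{MS}
that the algorithm itself is not implementable for $r=2$. Threshold mechanisms, and the
second-price treatment of shared nodes, are from~\cite{MS}. The proof of
Lemma~\ref{lem:del} borrows two familiar devices: comparing two runs of a greedy matching
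process, as in~\cite{KVV}, and using $k+1$ layers against $k$ deletions, as in sparse
connectivity certificates~\cite{NI}. We know of no earlier truthful polytime mechanism for
$r$-dimensional \vc\ on general graphs whose ratio depends only on~$r$.

\section{Preliminaries}
We use the model of~\cite{MS}. Agent $i$ owns a publicly known set $\T_i$ of objects and
has a private nonnegative cost for each. Given the agents' bids, a mechanism buys objects
and makes payments. An agent's \emph{utility} is his payment minus the true cost of the
objects he sells. Instances are \emph{monopoly-free}: for each agent, some feasible
solution buys nothing from him.

A mechanism is \emph{truthful} (\emph{in expectation}) if bidding the true costs maximizes
each agent's (expected) utility, whatever the others bid. It is \emph{individually
rational} (IR) if a truthful agent has nonnegative utility for every outcome of the coin
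tosses. It is a \emph{$\rho$-approximation} if, on truthful bids, its solution has
(expected) cost at most $\rho$ times the optimum $\OPT$. We write $w(S)=\sum_{u\in S}w_u$
and $a^+=\max(a,0)$.

\section{An explicit mechanism for multidimensional metric \ufl}\label{sec:fl}
The sets $\T_i$ partition a set $\F$ of facilities; as in~\cite{MS}, a location with
several owners is duplicated. Facility $\ell$ has a private opening cost, for which its
owner bids $f_\ell$. The distances $c_{\ell j}$ between facilities $\ell$ and clients
$j\in\D$ are public and come from a metric. Opening $S\subseteq\F$ costs
$f(S)+\sum_j d_j(S)$, where $d_j(S)=\min_{\ell\in S}c_{\ell j}$. Let $L(f)\le\OPT$ be the
value of the relaxation
\begin{equation}\tag{FL}\label{lp}
\min\ \sum_\ell f_\ell y_\ell+\sum_{\ell,j}c_{\ell j}x_{\ell j}
\qquad\text{s.t.}\qquad \sum_\ell x_{\ell j}=1\ \ \forall j,\qquad
0\le x_{\ell j}\le y_\ell\ \ \forall \ell,j .
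\end{equation}
Lowering each $y_\ell$ to $\max_j x_{\ell j}$ shows that some optimal solution has
$y\le1$, so this is also the value of the LP in~\cite{MS}. An \emph{LMP
$\rho$-approximation algorithm} returns, on every instance, a set $S$ with
\begin{equation}\label{lmp}
\rho f(S)+\sum_j d_j(S)\le\rho L(f).
\end{equation}

\begin{theorem}\label{thm:fl}
Multidimensional \ufl\ has a polytime, truthful-in-expectation, IR,
$(1+2/e)$-approximation mechanism. This mechanism is a $\rho$-approximation for every
$\rho$ such that an LMP $\rho$-approximation algorithm exists.
\end{theorem}

\begin{proof}
On bids $f$, the mechanism does the following.
\begin{enumerate}
\item Compute an optimal solution $(x,y)$ of \eqref{lp} with $y\le 1$. For each agent $i$,
compute the value $L_{-i}$ of \eqref{lp} with the facilities of $\T_i$ removed.
\item Using Lemma~\ref{lem:round}, open a random set $S$ such that
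\begin{equation}\label{round}
\Pr[\ell\in S]=y_\ell\ \ \forall\ell,\qquad
\sum_j\E[d_j(S)]\le\sum_{\ell,j}c_{\ell j}x_{\ell j}+\tfrac2e L(f).
\end{equation}
\item Pay agent $i$ the amount $f(S\cap\T_i)+L_{-i}-L(f)$.
\end{enumerate}
By \eqref{round}, the expected cost is at most $(1+2/e)L(f)$. The value $L_{-i}$ is finite
because there is no monopoly. A truthful agent $i$ always has utility $L_{-i}-L(f)\ge0$,
which gives IR.

Let $\bar f$ be $f$ with $i$'s bids replaced by his true costs. His expected utility is
\[
\sum_{\ell\in\T_i}(f_\ell-\bar f_\ell)y_\ell+L_{-i}-L(f)
=L_{-i}-\Bigl(\sum_\ell\bar f_\ell y_\ell+\sum_{\ell,j}c_{\ell j}x_{\ell j}\Bigr)
\le L_{-i}-L(\bar f).
\]
The last expression does not depend on his bids, and he attains it by bidding truthfully.
This proves the first assertion. The second follows from Lemma~\ref{lem:gap}.
\end{proof}

\begin{lemma}[cf.~\cite{CS}]\label{lem:round}
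Given an optimal solution $(x,y)$ of \eqref{lp} with $y\le1$, a set $S$ satisfying
\eqref{round} can be sampled in polynomial time.
\end{lemma}

\begin{proof}
For each client $j$, put
\[
N_j=\{\ell:x_{\ell j}>0\},\qquad C_j=\sum_\ell c_{\ell j}x_{\ell j},\qquad
R_j=\max_{\ell\in N_j}c_{\ell j}.
\]
Multiply $(x,y)$ by $1+\epsilon$, and for each $j$ subtract $\epsilon$ from $x_{\ell j}$ at
a farthest $\ell\in N_j$. For small $\epsilon>0$ the result is feasible, and its cost is
$L(f)+\epsilon\bigl(L(f)-\sum_jR_j\bigr)$. Hence $\sum_jR_j\le L(f)$. So it suffices to
open facilities with probabilities $y$ in such a way that $d_j=d_j(S)$ satisfies
$\E[d_j]\le C_j+\frac2eR_j$ for every $j$.

\emph{The rounding.} Scan the clients in nondecreasing order of $C_j+R_j$, and call $j$ a
\emph{center} if $N_j$ is disjoint from $N_k$ for all earlier centers $k$. Each center $k$
opens one facility $Z_k\in N_k$, with $\Pr[Z_k=\ell]=x_{\ell k}$. Let $z_\ell\le y_\ell$ be
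the probability that $\ell$ is opened in this way. In addition, open each $\ell$ with
probability $q_\ell=(y_\ell-z_\ell)/(1-z_\ell)$, reading $0/0$ as $0$. All these choices
are independent. Then $\Pr[\ell\in S]=z_\ell+(1-z_\ell)q_\ell=y_\ell$. Since
$z_\ell+q_\ell\ge y_\ell$, every $A\subseteq\F$ satisfies
\begin{equation}\label{miss}
\Pr[S\cap A=\emptyset]=\prod_{\text{centers }k}\bigl(1-z(A\cap N_k)\bigr)
\prod_{\ell\in A}(1-q_\ell)\le e^{-y(A)}.
\end{equation}

\emph{Distance up to $R_j$.} Let $X(t)=\sum_{\ell:\,c_{\ell j}\le t}x_{\ell j}\in[0,1]$. By
\eqref{miss} and convexity,
$\Pr[d_j>t]\le e^{-X(t)}\le\frac1e+(1-\frac1e)(1-X(t))$. Integrating over
$0\le t\le R_j$ gives
\begin{equation}\label{near}
\E[\min(d_j,R_j)]\le\tfrac1eR_j+\bigl(1-\tfrac1e\bigr)C_j .
\end{equation}

\emph{Distance beyond $R_j$.} We can have $d_j>R_j$ only on the event $B$ that
$S\cap N_j=\emptyset$, and $\Pr[B]\le1/e$ by \eqref{miss}. Suppose that $\Pr[B]>0$. By
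construction, some center $k$ has $N_k\cap N_j\ne\emptyset$ and $C_k+R_k\le C_j+R_j$. Let
$a$ and $b$ be the expected values of $c_{Z_kk}$ given $Z_k\notin N_j$ and given
$Z_k\in N_j$, respectively. Their minimum is at most $C_k$ and their maximum is at most
$R_k$, so $a+b\le C_j+R_j$. Some $\ell\in N_j\cap N_k$ has $c_{\ell k}\le b$, and the path
$j,\ell,k,Z_k$ shows that $d_j\le R_j+b+c_{Z_kk}$. By independence,
$\E[c_{Z_kk}\mid B]=a$. Therefore
\begin{equation}\label{far}
\E[(d_j-R_j)^+]\le\Pr[B]\,(a+b)\le\tfrac1e(C_j+R_j).
\end{equation}
The outer inequality also holds if $\Pr[B]=0$. Adding \eqref{near} and \eqref{far}
completes the proof.
\end{proof}

\begin{lemma}[cf.~\cite{GK,JMS}]\label{lem:gap}
Every LMP $\rho$-approximation algorithm, whatever its running time, has $\rho\ge1+2/e$.
\end{lemma}

\begin{proof}
Increasing $\rho$ preserves \eqref{lmp}, so we may assume that $\rho$ is rational. For
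$h\ge2$, take $m=h^2$ facilities, each of cost $\phi=\frac2\rho\binom{m-h-1}{h-1}$, and one
client for each of the $N=\binom mh$ sets of $h$ facilities. Use shortest-path distances in
the incidence graph, so a client is at distance $1$ from the members of its set and $3$
from all other facilities. Setting every $y_\ell=1/h$ shows that $L(f)\le h\phi+N$.

If $|S|=s$, the left side of \eqref{lmp} equals $g(s)=\rho\phi s+N+2\binom{m-s}{h}$. The
difference $g(s+1)-g(s)=\rho\phi-2\binom{m-s-1}{h-1}$ is nondecreasing in $s$ and vanishes
at $s=h$, so $g$ is smallest at $h$. Thus \eqref{lmp} forces $g(h)\le\rho(h\phi+N)$, that is,
\[
\rho\ge1+2\binom{m-h}{h}\Big/\binom mh=1+2\prod_{t=0}^{h-1}\Bigl(1-\frac h{h^2-t}\Bigr).
\]
The right side tends to $1+2/e$ as $h\to\infty$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:fl} contains both \cite[Theorem~3.1]{MS}, for every $\rho$, and the
$2$-approximation of \cite[Theorem~3.3]{MS}. The mechanism never needs to call the LMP
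algorithm. The ellipsoid argument of~\cite{MS} can also be applied to algorithms that work
only on special classes of distances. That extension is not part of their theorem, and we
do not claim it.
\end{remark}

\section{A truthful $2r$-approximation for multidimensional \vc}\label{sec:vc}
Let $G=(V,E)$ be a graph on $V=\{1,\dots,n\}$, without isolated nodes. Each $\T_i$ is an
independent set of at most $r$ nodes, and these sets may overlap. Every node has an owner;
a node of known cost can be given to a dummy agent. Agent $i$ bids $c_{i,u}$ for
$u\in\T_i$. Let $c_u$ be the lowest bid for $u$, and let $i(u)$ be the agent of least index
who makes it. Thus $\OPT$ is the minimum of $c(S)$ over vertex covers $S$.

\subsection{Threshold mechanisms}
\begin{definition}
A \emph{threshold mechanism} computes, for each $i$ and $u\in\T_i$, a number
$\theta_{i,u}$ that does not depend on the bids of $i$. It buys $u$ if and only if
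$c_u\le\theta_{i(u),u}$. In that case it buys from $i=i(u)$, at the price
\[
t_{i,u}=\min\Bigl(\theta_{i,u},\ \min_{j\ne i:\ u\in\T_j}c_{j,u}\Bigr).
\]
\end{definition}

\begin{lemma}[cf.~\cite{MS}]\label{lem:thr}
Threshold mechanisms are truthful and IR.
\end{lemma}

\begin{proof}
Agent $i$ cannot influence $t_{i,u}$. He sells $u$ if he bids below $t_{i,u}$, and does not
if he bids above it. So if his true cost is $\bar c_{i,u}$, he gains at most
$(t_{i,u}-\bar c_{i,u})^+$ from $u$, and truthful bidding gains exactly this from every
$u\in\T_i$.
\end{proof}

Our thresholds come from the \emph{local-ratio algorithm}~\cite{BE}. Starting from node
weights $w\ge0$, it goes through the edges $\{a,b\}$, $a<b$, in lexicographic order. At
each edge it subtracts the smaller of the two current weights from both endpoints. Note
that the edges at any one node are handled in increasing order of their other endpoints.
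Call a node \emph{tight for $w$} if its final weight is $0$. The tight nodes clearly form a
vertex cover.

Let $\tau_u(w)$ be the total amount subtracted from $u$ when $w_u$ is replaced by
$\infty$; it does not depend on $w_u$. This run and the real one subtract the same amounts
until the step at which the real weight of $u$ is used up. Hence
\begin{equation}\label{tight}
u\text{ is tight for }w\iff w_u\le\tau_u(w).
\end{equation}

\subsection{A deletion method}
For $X\subseteq V$, let $c^X$ be $c$ with its entries in $X$ set to $0$. For the
local-ratio algorithm, this amounts to deleting $X$.

\begin{lemma}\label{lem:del}
Suppose that each node $u$ of a set $U$ is tight for $c^{X_u}$, for some
$X_u\subseteq V\setminus\{u\}$ with $|X_u|\le k$. Then $c(U)\le(k+2)\OPT$.
\end{lemma}

\begin{proof}
Let $S^*$ be an optimal cover. Color the nodes of $U\setminus S^*$ in increasing order with
$k+1$ colors, giving $u$ a color not used on the smaller nodes of $X_u$. It suffices to
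show that $c(I)\le c(S^*)$ for each color class $I$.

For $A\subseteq I$, let $P(A)$ be the run of the algorithm on $c$ that skips all edges not
meeting $A$. We claim that $P(I)$ brings every node of $I$ to weight $0$. This finishes the
proof: every edge meeting $I$ has its other end in $S^*$, so the nodes of $S^*$ then lose
a total weight of $c(I)$.

Fix $u\in I$ and let $A=\{a\in I:a\le u\}$, which is disjoint from $X_u$. Compare $P(A)$,
edge by edge, with the full run on $c^{X_u}$. We maintain the invariant that \emph{the
weights in $P(A)$ are at most those of the full run on $A$, and at least those of the full
run outside $A$.} It holds at the start. An edge not meeting $A$ is skipped by $P(A)$, and
in the full run it only lowers weights outside $A$. Any other edge has one end in $A$, of
weight $\alpha$, and one end outside $A$, of weight $\beta$. Both runs apply the update
\[
(\alpha,\beta)\mapsto\bigl((\alpha-\beta)^+,(\beta-\alpha)^+\bigr),
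\]
which preserves the invariant. Since $u$ ends at $0$ in the full run, it ends at $0$ in
$P(A)$.

Each additional edge of $P(I)$ joins a node of $I$ larger than $u$ to some $b\in S^*$, and
comes after all edges between $b$ and $A$. So $P(I)$ and $P(A)$ subtract the same amounts
on the edges meeting $A$, and $u$ ends at $0$ in $P(I)$ too.
\end{proof}

\begin{theorem}\label{thm:vc}
On every graph, $r$-dimensional \vc\ has a deterministic, polytime, truthful, IR,
$2r$-approximation mechanism, even if the sets $\T_i$ overlap.
\end{theorem}

\begin{proof}
For $u\in\T_i$, let $\theta_{i,u}$ be the maximum of $\tau_u(c^X)$ over the polynomially
many sets
\[
X=(\T_i\cup\T_j)\setminus\{u,v\},\qquad\text{where } uv\in E\text{ and }v\in\T_j .
\]
Since $\T_i$ is independent, $v\notin\T_i$, so each such $X$ contains
$\T_i\setminus\{u\}$. Also, $\tau_u$ ignores the weight of $u$. Thus $\theta_{i,u}$ does
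not depend on the bids of $i$, and we obtain a threshold mechanism. It is truthful and IR
by Lemma~\ref{lem:thr}.

Given an edge $uv$, take $X=(\T_{i(u)}\cup\T_{i(v)})\setminus\{u,v\}$. This set occurs in
the definitions of both $\theta_{i(u),u}$ and $\theta_{i(v),v}$. One of $u,v$ is tight for
$c^X$, and by \eqref{tight} that node is bought. So the output is a vertex cover.

Conversely, by \eqref{tight}, every node $u$ that is bought is tight for some $c^X$ with
$u\notin X$ and $|X|\le2r-2$. By Lemma~\ref{lem:del}, the output costs at most
$2r\cdot\OPT$.
\end{proof}

Theorem~\ref{thm:vc} implies Theorems~4.8 and~4.10 of~\cite{MS}. Their remaining
approximation bound concerns \emph{3-hop-far} instances, in which no agent owns two
neighbors of the same node. A graph is \emph{everywhere $\gamma$-sparse} if every set of
$s$ nodes spans at most $\gamma s$ edges. By a theorem of Mader~\cite{Mader}, all graphs in
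a proper minor-closed family have this property for a common constant $\gamma$.

\begin{corollary}\label{cor:far}
On everywhere $\gamma$-sparse graphs, 3-hop-far instances have a deterministic, polytime,
truthful, IR, $(4\gamma+2)$-approximation mechanism, even if the sets $\T_i$ overlap.
\end{corollary}

\begin{proof}
Repeatedly remove a node of degree at most $2\gamma$, orienting its remaining edges away
from it. Group the edges by their heads. This partitions $E$ into stars, with each node in
at most $2\gamma+1$ of them. No agent owns two nodes of one star. So we get a threshold
mechanism by letting $\theta_{i,u}$ be the largest value of $\tau_u(c)$ computed within a
star containing $u$. By \eqref{tight}, it buys the union of the tight sets of the stars,
which is a vertex cover. Let $S^*$ be an optimal cover of $G$. By Lemma~\ref{lem:del} with
$k=0$, the tight set of a star $H$ costs at most $2c(S^*\cap V(H))$. Summing over the stars
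gives the bound.
\end{proof}

\end{document}
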